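\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Forbidden Subposets in Grids of Fixed Dimension and Applications to Pattern Avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite poset and let $d\geq2$ be fixed. We prove that the largest cardinality of a $P$-free subset of the grid $[k]^d$, divided by $k^{d-1}$, converges as $k\to\infty$. We obtain corresponding limits for the number of $P$-free subsets and for the probability that a random $d$-dimensional order is $P$-free. The proofs cover all $P$-free sets by a bounded number of `containers', and then rearrange the pieces of a container to build $P$-free sets in every sufficiently large grid.

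As an application, we show that the $d$-dimensional Stanley--Wilf limit exists for monotone patterns of every size, extending a recent result of Elvey Price and Park for patterns of size two. By a different construction, we show that the $d$-dimensional Stanley--Wilf and F\"uredi--Hajnal limits exist for almost all patterns. For these patterns, this answers questions of Geneson and Tian, of Cibulka and Kyn\v{c}l and of Gunby and P\'alv\"olgyi.
\end{abstract}

\section{Introduction}

Once the order of magnitude of an extremal function is known, the next question is whether it has a leading constant. For Tur\'an densities of graphs and hypergraphs, a short averaging argument shows that the limit exists. The matter is more delicate for forbidden subposet problems, which were introduced by Katona and Tarj\'an~\cite{KT}. In the boolean lattice, the question was raised by Griggs and Lu~\cite{GL}.

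\begin{defn}
Let $P$ be a non-empty finite poset. A \emph{copy} of $P$ in a poset $F$ is an injection $\phi:P\to F$ such that $\phi(p)<\phi(p')$ whenever $p<p'$. If there is no copy, then $F$ is \emph{$P$-free}. We write $\La(Q,P)$ for the largest cardinality of a $P$-free subset of a finite poset $Q$.
\end{defn}

We are concerned with the grid $[k]^d=\{1,\dots,k\}^d$, ordered coordinatewise, where $d$ is fixed and $k$ is large. Grids entered the subject through the work of Methuku and P\'alv\"olgyi~\cite{MP}, and were studied further by Tomon~\cite{Tomon}, by Sudakov, Tomon and Wagner~\cite{STW} and by Gerbner, Nagy, Patk\'os and Vizer~\cite{GNPV}. One reason for the interest is that any upper bound on $\limsup_k\La([k]^d,P)/k^{d-1}$ transfers to the boolean lattice~\cite{STW,GNPV}. It is easy to see that $\La([k]^d,P)=\Theta(k^{d-1})$ unless $P$ is an antichain. The leading constant is known in some cases. For instance, it is $5/2$ when $d=2$ and $P$ is the four-element diamond~\cite{GNPV}.

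We address the following question: \emph{does $\La([k]^d,P)/k^{d-1}$ converge for every $P$ and every $d$?} If $d=2$ and $P$ is connected, then one can place extremal sets along the antidiagonal of a larger square and use superadditivity. This fails in higher dimensions. If $[sk]^3$ is cut into $s^3$ blocks, then at most $(3/4+o(1))s^2$ of them can be pairwise incomparable, whereas the argument needs $s^2$. To our knowledge, the question has remained open for every $d\geq3$. We answer it, together with its counting version.

\begin{thm}\label{mainThm}
Let $P$ be a finite poset and let $d\geq2$. Let $N(k)$ be the number of $P$-free subsets of $[k]^d$. Then the limits
\[\lim_{k\to\infty}\frac{\La([k]^d,P)}{k^{d-1}}\qquad\text{and}\qquad\lim_{k\to\infty}\frac{\log_2N(k)}{k^{d-1}}\]
exist and are finite.
\end{thm}

The two limits need not be equal. If $d=2$ and $P$ is a chain with two elements, then they are $1$ and $2$, respectively.

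The same method applies to the \emph{random $d$-dimensional order} of Winkler~\cite{Winkler}, which is the order induced on $n$ independent uniformly random points of $[0,1]^d$.

\begin{thm}\label{randomThm}
Let $d\geq2$ and let $P$ be a finite poset which is not an antichain. Let $p_n$ be the probability that the random $d$-dimensional order on $n$ points is $P$-free. Then $\left(p_n\,(n!)^{1/(d-1)}\right)^{1/n}$ converges to a positive finite limit.
\end{thm}

These results are closely related to pattern avoidance in higher dimensions.

\begin{defn}
A \emph{$d$-dimensional permutation}, or \emph{pattern}, of size $r$ is a set $\tau$ of $r$ points of $[r]^d$, no two of which agree in any coordinate. A set $F\subseteq\R^d$ \emph{contains} $\tau$ if there are strictly increasing maps $f_1,\dots,f_d:[r]\to\R$ such that $(f_1(x_1),\dots,f_d(x_d))\in F$ for all $x\in\tau$. Otherwise $F$ \emph{avoids} $\tau$. Let $\ex(n,\tau)$ be the largest cardinality of a subset of $[n]^d$ avoiding $\tau$, and let $\Av_n(\tau)$ be the number of $d$-dimensional permutations of size $n$ avoiding $\tau$.
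\end{defn}

Extending the theorem of Marcus and Tardos~\cite{MT}, Klazar and Marcus~\cite{KM} proved that $\ex(n,\tau)=O(n^{d-1})$ for every $\tau$. Cibulka and Kyn\v{c}l~\cite{CK} and Gunby and P\'alv\"olgyi~\cite{GP} proved that $\Av_n(\tau)=e^{O(n)}(n!)^{d-1-1/(d-1)}$ for every $\tau$ of size at least two. This leads to the \emph{F\"uredi--Hajnal limit} and the \emph{Stanley--Wilf limit}
\[\lim_{n\to\infty}\frac{\ex(n,\tau)}{n^{d-1}}\qquad\text{and}\qquad\lim_{n\to\infty}\left(\frac{\Av_n(\tau)}{(n!)^{d-1-1/(d-1)}}\right)^{1/n}.\]
For $d=2$, both exist by superadditivity; see~\cite{Arratia,CK}. For $d\geq3$, the existence of the first was asked about in~\cite{GT,CK}, and that of the second in~\cite{CK,GP}. Geneson and Tian~\cite{GT} pointed out that the first would follow from the inequality $\ex(sn,\tau)\geq s^{d-1}\ex(n,\tau)$, which they checked for special patterns such as the identity. Very recently, Elvey Price and Park~\cite[Proposition~6.1]{EPP} proved that the second exists for patterns of size two.

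Call a pattern \emph{monotone} if each coordinate of its points is a monotone function of the first coordinate. Every pattern of size two is monotone. Applying Theorem~\ref{randomThm} to a chain gives the following.

\begin{cor}\label{monotoneCor}
For every $d\geq2$, the Stanley--Wilf limit exists and is positive for every monotone pattern of size at least two.
\end{cor}

Typical patterns can be handled by a simpler construction.

\begin{thm}\label{almostAllThm}
Let $d\geq2$ be fixed. All but an $O(1/r)$ proportion of the $d$-dimensional patterns $\tau$ of size $r$ satisfy $\ex(sn,\tau)\geq s^{d-1}\ex(n,\tau)$ for all positive integers $s$ and $n$, and have both a F\"uredi--Hajnal limit and a positive Stanley--Wilf limit.
\end{thm}

We stress that, while Theorems~\ref{mainThm} and~\ref{randomThm} cover all posets, we do not settle the two questions about patterns for every $\tau$. Nor do we treat induced copies of $P$.

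Our proof of Theorem~\ref{mainThm} begins by covering the $P$-free sets with a small family of sets, which we call \emph{containers} as in~\cite{BMS,ST}. Each container is a thin neighbourhood of a union of Lipschitz hypersurfaces. We cut it into almost flat pieces and lay many translates of each piece along its tangent plane. Approximation by flat pieces is a familiar step in variational principles for random surfaces~\cite{CKP,LT}. Such principles give the second limit in Theorem~\ref{mainThm} when $P$ is a chain with two elements; see~\cite{HDP}.

The new difficulty is that, for general $P$, the constraint is not local: a copy of $P$ may use several hypersurfaces and points which are far apart. We deal with this by discarding pieces of rare type and by slightly compressing the picture in the direction $(1,\dots,1)$. After these two changes, any copy of $P$ in the large set can be reproduced in the small one.

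Section~\ref{weightSec} sets up a common framework for the three limits and proves some crude bounds by counting along chains. The containers are constructed in Section~\ref{containerSec}, and Theorem~\ref{mainThm} is proved in Section~\ref{blowSec}. Section~\ref{appSec} contains the proofs of Theorem~\ref{randomThm}, Corollary~\ref{monotoneCor} and Theorem~\ref{almostAllThm}. We finish with some open problems in Section~\ref{openSec}.

\section{Weights and Chains of Cells}\label{weightSec}

Fix $d\geq2$ and $P$, and put $h:=|P|$. Implicit constants depend only on $d$ and $P$. We order $\R^d$ coordinatewise, and write $x\ll y$ if $x_i<y_i$ for all $i$. The all-ones vector is $\one$, and $\|\cdot\|$ is the supremum norm. A \emph{box} is a set of the form $\prod_i(a_i,b_i]$. Note that a chain with $h$ elements contains a copy of $P$.

\begin{defn}
For a class $\mathcal A$ of finite subsets of a bounded region of $\R^d$, define
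\begin{align*}
W_1(\mathcal A)&:=\max\{2^{|F|}:F\in\mathcal A,\ F\subseteq\Z^d\},\\
W_2(\mathcal A)&:=|\{F\in\mathcal A:F\subseteq\Z^d\}|,\\
W_3(\mathcal A)&:=\sum_{n\geq0}\frac1{n!}\vol\left\{(x^1,\dots,x^n)\in(\R^d)^n:\{x^1,\dots,x^n\}\in\mathcal A\right\}.
\end{align*}
Here an empty maximum is $0$, and the term $n=0$ is $1$ if $\emptyset\in\mathcal A$ and $0$ otherwise.
\end{defn}

All of our classes are defined by Borel conditions. From now on, $W$ denotes any one of these three \emph{weights}. The following properties are immediate.
\begin{enumerate}[(W1)]
\item If $\mathcal A\subseteq\bigcup_j\mathcal A_j$, then $W(\mathcal A)\leq\sum_jW(\mathcal A_j)$.
\item $W$ is invariant under translation by vectors of $\Z^d$.
\item If $R_1,\dots,R_m$ are disjoint and $\mathcal A_j$ consists of subsets of $R_j$, then the class of all unions $F_1\cup\dots\cup F_m$ with $F_j\in\mathcal A_j$ has weight $\prod_jW(\mathcal A_j)$.
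\end{enumerate}
For a bounded Borel set $R$, let $W(R)$ be the weight of the class of finite $P$-free subsets of $R$. Then $W(R)\geq1$, the function $W(R)$ is increasing in $R$, and
\begin{equation}\label{submult}W(R\cup R')\leq W(R)\,W(R').\end{equation}
We abbreviate $W((0,k]^d)$ to $W(k)$. Since $W_1(k)=2^{\La([k]^d,P)}$ and $W_2(k)=N(k)$, Theorem~\ref{mainThm} is contained in the following statement.

\begin{thm}\label{weightThm}
For each of the three weights, $k^{1-d}\log W(k)$ converges to a finite limit.
\end{thm}

The next lemma will be used to show that certain regions can be neglected.

\begin{lem}\label{boxLem}
Suppose that a box $B$ is divided into $m^d$ congruent boxes, called cells, by cutting each side into $m$ equal parts. If $W(C)\leq w$ for each cell $C$, then $W(B)\leq(4w^d)^{hm^{d-1}}$.
\end{lem}

\begin{proof}
Index the cells by $[m]^d$ and let $F\subseteq B$ be $P$-free. If $z\ll z'$, then every point of cell $z$ lies below every point of cell $z'$. So the cells which meet $F$ contain no $\ll$-chain with $h$ elements. They can therefore be partitioned into $h$ sets, none of which contains a pair $z\ll z'$.

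Let $A$ be one of these sets and let $D$ be the down-set of $[m]^d$ which it generates. Then $A$ is contained in $\partial D:=\{z\in D:z+\one\notin D\}$. The set $\partial D$ meets each line parallel to $\one$ at most once, and so $|\partial D|\leq dm^{d-1}$. By considering two-dimensional slices, we see that there are at most $\binom{2m}{m}^{m^{d-2}}\leq4^{m^{d-1}}$ down-sets. Thus $F$ lies in one of at most $4^{hm^{d-1}}$ regions, each consisting of at most $hdm^{d-1}$ cells. Now apply (W1) and~\eqref{submult}.
\end{proof}

\begin{cor}\label{boxCor}
Let $B$ be a box.
\begin{enumerate}[(a)]
\item If all sides of $B$ have length $s\geq1$, then $\log W(B)=O(s^{d-1})$.
\item Let $0<\gamma\leq1/2$ and $\ell\geq1/\gamma$. If one side of $B$ has length $7\ell$ and the others have length $\gamma\ell$, then $\log W(B)=O\left(\gamma^{d-2+1/d}\log(1/\gamma)\,\ell^{d-1}\right)$.
\end{enumerate}
\end{cor}

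\begin{proof}
For (a), take $m=\lceil s\rceil$. Each cell has volume at most one and contains at most one lattice point, so we may take $w=e$.

For (b), take $m=\lceil\gamma^{1-1/d}\ell\rceil$. Each cell $C$ has volume at most $7$, so $W_3(C)\leq e^7$. Its short sides have length at most one, so its lattice points form a chain, which has at most $7/\gamma+1$ elements. A $P$-free set contains fewer than $h$ of them. Hence we may take $\log w=O(\log(1/\gamma))$ for all three weights.
\end{proof}

In particular, the quantity
\[L:=\liminf_{k\to\infty}k^{1-d}\log W(k)\]
satisfies $0\leq L=O(1)$. Since $W(k)$ is increasing, the lower and upper limits of $k^{1-d}\log W(k)$ do not change if $k$ is restricted to an infinite arithmetic progression.

\section{Containers for \texorpdfstring{$P$}{P}-free Sets}\label{containerSec}

For $x\in\R^d$, let $\pi(x):=(x_1-x_d,\dots,x_{d-1}-x_d)\in\R^{d-1}$, so that $x=(\pi(x),0)+x_d\one$. We say that $x$ lies \emph{over} $\pi(x)$. Observe that
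\begin{equation}\label{piNorm}\|\pi(w)\|\leq\|w\|\quad\text{whenever }w\geq0.\end{equation}

\begin{defn}
The \emph{graph} of a function $g:\R^{d-1}\to\R$ is the set $\Gamma_g:=\{(y,0)+g(y)\one:y\in\R^{d-1}\}$. We call $\Gamma_g$ a \emph{sheet} if it contains no pair $x\ll x'$. Let $\mathscr S$ be the set of all $g$ such that $\Gamma_g$ is a sheet and $g(0)\in[0,1]$.
\end{defn}

If $g(y')-g(y)>\|y'-y\|$, then the corresponding points of $\Gamma_g$ satisfy $x\ll x'$. Hence every $g\in\mathscr S$ is $1$-Lipschitz, and
\begin{equation}\label{lip}\|x'-x\|\leq2\|\pi(x')-\pi(x)\|\quad\text{for all }x,x'\in\Gamma_g.\end{equation}
The set $\mathscr S$ is closed under locally uniform convergence. By the Arzel\`a--Ascoli Theorem, it is compact in this topology.

\begin{defn}
For $\mathbf g=(g_1,\dots,g_h)\in\mathscr S^h$ and $\zeta>0$, define the \emph{container}
\[C(\mathbf g,\zeta):=\left\{x\in(0,1]^d:|x_d-g_j(\pi(x))|<\zeta\text{ for some }j\right\}.\]
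\end{defn}

\begin{lem}\label{containerLem}
Suppose that a number $\zeta(\mathbf g)>0$ is given for every $\mathbf g\in\mathscr S^h$. Then there is a finite set $\mathcal G\subseteq\mathscr S^h$ such that every finite $P$-free subset of $(0,1]^d$ is contained in $C(\mathbf g,\zeta(\mathbf g))$ for some $\mathbf g\in\mathcal G$.
\end{lem}

\begin{proof}
Let $A\subseteq(0,1]^d$ be a non-empty finite antichain. Let $g(y)$ be the largest $s$ such that $(y,0)+s\one\leq a$ for some $a\in A$. Then $\Gamma_g$ is the boundary of the down-set of $\R^d$ generated by $A$. It is a sheet, it contains $A$, and $g(0)\in[0,1]$. A $P$-free set is a union of at most $h$ antichains, and so it lies on the sheets of some $\mathbf g'\in\mathscr S^h$.

For each $\mathbf g$, consider the open set of all $\mathbf g'$ such that $|g'_j-g_j|<\zeta(\mathbf g)$ on $[-1,1]^{d-1}$ for every $j$. By compactness, finitely many of these sets cover $\mathscr S^h$. The result follows since $\pi$ maps $(0,1]^d$ into $(-1,1)^{d-1}$.
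\end{proof}

Next, we show that a union of sheets is close to a hyperplane around most of its points.

\begin{defn}
Let $\Sigma\subseteq\R^d$. A point $c\in\Sigma$ is \emph{$(\eta,\delta)$-flat} if there is a vector $\nu\geq0$ with $\nu\cdot\one=1$, called a \emph{normal}, such that
\begin{equation}\label{flat}|\nu\cdot(x-c)|\leq\eta\|x-c\|\quad\text{for all }x\in\Sigma\text{ with }\|x-c\|<\delta.\end{equation}
\end{defn}

\begin{lem}\label{flatLem}
Let $\mathbf g\in\mathscr S^h$, let $\Sigma:=\bigcup_j\Gamma_{g_j}$ and let $\eta>0$. Let $Y_\delta$ be the set of $y\in[-1,1]^{d-1}$ such that every point of $\Sigma$ over $y$ is $(\eta,\delta)$-flat. Then the measure of $[-1,1]^{d-1}\setminus Y_\delta$ tends to zero as $\delta\to0$.
\end{lem}

\begin{proof}
The set of possible normals is compact and the $g_j$ are continuous, so each $Y_\delta$ is closed. These sets grow as $\delta$ decreases. It therefore suffices to show that almost every $y$ belongs to some $Y_\delta$.

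A Lipschitz function is differentiable almost everywhere, and its gradient vanishes almost everywhere on its zero set (Rademacher's Theorem and its corollary; see~\cite[Section~3.1]{EG}). So, for almost every $y$, all of the $g_j$ are differentiable at $y$, and $\nabla g_i(y)=\nabla g_j(y)$ whenever $g_i(y)=g_j(y)$. Fix such a $y$ and let $c$ be the point of $\Gamma_{g_j}$ over it. Define $\nu$ by
\[\nu\cdot x=x_d-\nabla g_j(y)\cdot\pi(x),\]
so that $\nu\cdot\one=1$. On each sheet through $c$ we have $\nu\cdot(x-c)=o(\|x-c\|)$ as $x\to c$. The other sheets are at positive distance from $c$. Thus~\eqref{flat} holds for small $\delta$.

Finally, suppose that $\nu$ has a negative coordinate. Then $\nu\cdot w=0$ for some $w\gg0$. As $t\downarrow0$, the point of $\Gamma_{g_j}$ over $y+t\pi(w)$ is $c+tw+o(t)\gg c$. This contradicts the definition of a sheet.
\end{proof}

\section{Blowing Up a Container}\label{blowSec}

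The heart of the paper is the following lemma. It says that a sufficiently thin container cannot do better than the lower limit $L$.

\begin{lem}\label{blowLem}
For every $\varepsilon>0$ and $\mathbf g\in\mathscr S^h$, there are $\zeta>0$ and a positive integer $M$ such that
\[\log W\left(k\cdot C(\mathbf g,\zeta)\right)\leq(L+\varepsilon)k^{d-1}\]
for all sufficiently large multiples $k$ of $M$.
\end{lem}

Before proving the lemma, we show that it implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{weightThm} assuming Lemma~\ref{blowLem}]
Let $\varepsilon>0$. For each $\mathbf g$, take $\zeta(\mathbf g)$ and $M(\mathbf g)$ from Lemma~\ref{blowLem}, and let $\mathcal G$ be given by Lemma~\ref{containerLem}. If $k$ is large and is divisible by $M(\mathbf g)$ for every $\mathbf g\in\mathcal G$, then (W1) gives
\[W(k)\leq|\mathcal G|\exp\left((L+\varepsilon)k^{d-1}\right).\]
The set $\mathcal G$ does not depend on $k$. Hence the upper limit of $k^{1-d}\log W(k)$ is at most $L+\varepsilon$.
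\end{proof}

\subsection{Proof of Lemma~\ref{blowLem}}

Let $\Sigma:=\bigcup_j\Gamma_{g_j}$. We choose parameters in the following order.
\begin{itemize}
\item Let $\gamma<1/(200d)$ be the reciprocal of an integer, small in terms of $\varepsilon$. Put $\eta:=\gamma^3$.
\item By Lemma~\ref{flatLem}, choose $\delta\in(0,1)$ so that $[-1,1]^{d-1}\setminus Y_\delta$ has measure at most $\gamma$. Put $\xi:=\eta\delta/(20d)$.
\item Choose $M$ so large that $\rho:=1/M$ satisfies $12\rho\leq\xi$ and $\xi^{-d}\rho^{d-1}\leq\gamma$. Put $\zeta:=\eta\rho$ and $C:=C(\mathbf g,\zeta)$.
\item Let $k$ be a multiple of $M$ with $k\zeta\geq1$. Put $\ell:=\rho k$, which is an integer.
\end{itemize}

\paragraph{Cutting the container into tiles.}
A \emph{base cube of side $s$} is a set of the form $Q=s(z+[0,1)^{d-1})$ with $z\in\Z^{d-1}$. Its \emph{core} is $Q^-:=s(z+[\gamma,1-\gamma)^{d-1})$. The cores of two different base cubes of side $s$ are at distance at least $2\gamma s$.

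Partition $[-1,1)^{d-1}$ into base cubes of side $\rho$. Call such a cube $Q$ \emph{good} if it meets $Y_\delta$, and in this case fix $y_Q\in Q\cap Y_\delta$. There are at most $h$ points $c\in\Sigma$ over $y_Q$. For each of them, fix a normal $\nu_c$ and define
\[T_c:=\{x\in C:\pi(x)\in Q^-,\ \|x-c\|\leq3\rho\}.\]
The non-empty sets $T_c$ are called \emph{tiles}, and $c$ is the \emph{centre} of $T_c$. There are $O(\rho^{1-d})$ tiles.

Two points over $y_Q$ differ by a multiple of $\one$. So~\eqref{flat} shows that
\begin{equation}\label{farCentres}\text{distinct centres over the same base cube are at distance at least }\delta.\end{equation}
In particular, the tiles are pairwise disjoint. By~\eqref{lip}, they cover the part of $C$ lying over the cores of good cubes. Each $x\in T_c$ is within $\zeta$ of a point of $\Sigma$, and that point is within $4\rho$ of $c$. Hence~\eqref{flat} gives
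\begin{equation}\label{thin}|\nu_c\cdot(x-c)|\leq5\eta\rho\quad\text{for all }x\in T_c.\end{equation}
Say that $T_c$ is \emph{degenerate} if some coordinate of $\nu_c$ is less than $\gamma$. Let $U$ be the union of the non-degenerate tiles.

\begin{claim}\label{wasteClaim}
$\log W\left(k(C\setminus U)\right)=O\left(\gamma^{1/d}\log(1/\gamma)\,k^{d-1}\right)$.
\end{claim}

\begin{proof}
By~\eqref{submult}, we may bound the contributions of different regions separately. By~\eqref{lip}, the part of $C$ over a base cube of side $s\geq\zeta$ is covered by $h$ boxes with all sides $7s$. By Corollary~\ref{boxCor}(a), it contributes $O((sk)^{d-1})$.

At most $\gamma\rho^{1-d}$ of the cubes of side $\rho$ are not good. For each good cube $Q$, the set $Q\setminus Q^-$ consists of $O(\gamma^{2-d})$ base cubes of side $\gamma\rho$. Altogether, these regions contribute $O(\gamma k^{d-1})$.

Now let $T_c$ be degenerate and write $\nu=\nu_c$. Choose $i$ and $j$ with $\nu_i<\gamma$ and $\nu_j\geq1/d$. By~\eqref{thin}, every $x\in T_c$ satisfies
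\[\Big|\sum_{m\neq i}\nu_m(x_m-c_m)\Big|\leq8\gamma\rho.\]
If each coordinate other than the $i$th and $j$th is confined to an interval of length $\gamma\rho$, then $x_j$ is confined to an interval of length $O(\gamma\rho)$. So $T_c$ is covered by $O(\gamma^{2-d})$ boxes whose $i$th side is $7\rho$ and whose other sides are $\gamma\rho$. By Corollary~\ref{boxCor}(b), the tile contributes $O(\gamma^{1/d}\log(1/\gamma)\ell^{d-1})$. Summing over the tiles proves the claim.
\end{proof}

\paragraph{Discarding rare tiles.}
From now on, all tiles are non-degenerate. The \emph{profile} of a finite set $F\subseteq\R^d$ is the collection of subsets $P'\subseteq P$ such that $F$ contains a copy of $P'$, with the order inherited from $P$. There are at most $2^{2^h}$ profiles.

Classify the $P$-free subsets of $kU$ by the profiles of their intersections with the sets $kT$, where $T$ ranges over the tiles. The number of classes is at most some number $B$ which does not depend on $k$. By (W1) and (W3), there is a finite $P$-free set $F_0\subseteq kU$ such that
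\begin{equation}\label{pigeon}W(kU)\leq B\prod_TW(\mathcal A_T),\end{equation}
where $\mathcal A_T$ is the class of finite subsets of $kT$ with the same profile as $F_0\cap kT$. Every factor is positive because $W(kU)\geq1$. The members of $\mathcal A_T$ are $P$-free, and so Corollary~\ref{boxCor}(a) gives $\log W(\mathcal A_T)\leq O(\ell^{d-1})$.

All centres lie in $[-1,2]^d$. Partition this cube into $O(\xi^{-d})$ sets of diameter at most $\xi$. Call two tiles $T$ and $T'$ \emph{similar} if their centres lie in the same part, and $F_0\cap kT$ and $F_0\cap kT'$ have the same profile. A tile is \emph{common} if its similarity class has at least $h$ members. Only $O(\xi^{-d})$ tiles are not common, and $\xi^{-d}\ell^{d-1}\leq\gamma k^{d-1}$. Combining this with~\eqref{pigeon} and Claim~\ref{wasteClaim}, we obtain
\begin{equation}\label{upper}\log W(kC)\leq\sum_{T\text{ common}}\log W(\mathcal A_T)+O\left(\gamma^{1/d}\log(1/\gamma)\,k^{d-1}\right)+\log B.\end{equation}
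It remains to bound the sum in terms of $L$.

\paragraph{Laying the bricks.}
Let $t$ be a positive multiple of $1/\gamma$ and put $K:=tk$. Define
\[\sigma(x):=\frac1d\sum_{i=1}^dx_i\qquad\text{and}\qquad\Phi(x):=x-\eta\,\sigma(x)\one.\]
The map $\Phi$ is the compression mentioned in the introduction. It preserves $\pi$.

Let $T_c$ be a common tile, lying over the good cube $Q$. The core $Q^-$ is the union of $((1-2\gamma)t)^{d-1}$ base cubes of side $\rho/t$, and $t^{-1}Q$ is also a base cube of side $\rho/t$. For each small cube $q\subseteq Q^-$, choose a vector $b\in K^{-1}\Z^d$ such that
\[t^{-1}Q+\pi(b)=q\qquad\text{and}\qquad\left|\nu_c\cdot\left(t^{-1}c+b-\Phi(c)\right)\right|\leq1/K.\]
The first condition can be met since $\rho/t=\ell/K$. The second can then be met by adding an integer multiple of $K^{-1}\one$ to $b$. We call the set $t^{-1}T_c+b$ a \emph{brick} with centre $c$. It lies over $q^-$, and multiplying it by $K$ gives an integer translate of $kT_c$.

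By~\eqref{thin} and the inequality $1/k\leq\eta\rho$, every point $u$ of this brick satisfies
\begin{equation}\label{brickThin}|\nu_c\cdot(u-\Phi(c))|\leq6\eta\rho/t.\end{equation}
Let $\hat u$ be the point over $\pi(u)$ on a sheet through $c$. Then $\|\hat u-c\|\leq2\rho$ by~\eqref{lip}, and so $|\nu_c\cdot(\hat u-c)|\leq2\eta\rho$ by~\eqref{flat}. The vector $e_u:=(u-\Phi(c))-(\hat u-c)$ is a multiple of $\one$, so its norm equals $|\nu_c\cdot e_u|$. Therefore
\begin{equation}\label{hat}u=\hat u-\eta\,\sigma(c)\one+e_u,\qquad\|e_u\|\leq8\eta\rho,\qquad\|u-\Phi(c)\|\leq3\rho.\end{equation}
Since $c$ is within $3\rho$ of the unit cube, all bricks lie in $(-\gamma,1+\gamma]^d$.

The next claim says that a comparison between two different bricks always comes from a comparison between their centres, with room to spare.

\begin{claim}\label{orderClaim}
Suppose that $u$ and $v$ belong to different bricks, with centres $c$ and $c'$, and that $u\leq v$. Then $c'-c\geq3\xi\one$.
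\end{claim}

\begin{proof}
Put $w:=v-u\geq0$, $\nu:=\nu_c$ and $D:=\|c'-c\|$. As $T_c$ is non-degenerate, we have
\begin{equation}\label{positive}\nu\cdot w\geq\gamma\|w\|.\end{equation}
Note also that $\|\Phi(c')-\Phi(c)\|\geq(1-\eta)D\geq D/2$. We show that the first two of the following three cases are impossible.

\medskip\noindent\emph{Case 1: $D=0$.}
The two bricks lie over the cores of different base cubes of side $\rho/t$. By~\eqref{piNorm} and~\eqref{positive}, we have $\nu\cdot w\geq2\gamma^2\rho/t$. On the other hand,~\eqref{brickThin} gives $\nu\cdot w\leq12\gamma^3\rho/t$, a contradiction.

\medskip\noindent\emph{Case 2: $0<D<\delta/2$.}
By~\eqref{farCentres}, the bricks lie over the cores of different base cubes of side $\rho$. So $\|w\|\geq2\gamma\rho$ by~\eqref{piNorm}. By~\eqref{hat}, we also have $\|w\|\geq D/2-6\rho$. Together, these give
\[D+\rho\leq2\|w\|+13\rho\leq7\|w\|/\gamma.\]
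The points $\hat u$ and $\hat v$ belong to $\Sigma$ and are at distance less than $\delta$ from $c$. Using~\eqref{hat} and~\eqref{flat}, we get
\begin{align*}
\nu\cdot w&=\nu\cdot(\hat v-c)-\nu\cdot(\hat u-c)-\eta\,\sigma(c'-c)+\nu\cdot(e_v-e_u)\\
&\leq\eta(D+2\rho)+2\eta\rho+\eta D+16\eta\rho\\
&\leq20\eta(D+\rho)\leq140\gamma^2\|w\|.
\end{align*}
Since $w\neq0$ and $140\gamma<1$, this contradicts~\eqref{positive}.

\medskip\noindent\emph{Case 3: $D\geq\delta/2$.}
Let $z:=\Phi(c')-\Phi(c)$. Then $\|z\|\geq\delta/4$, and $z\geq-6\rho\one$ by~\eqref{hat}. So some coordinate of $z$ is at least $\delta/4$, and
\[\sigma(z)\geq\frac{\delta}{4d}-6\rho\geq\frac{\delta}{5d}.\]
As $\sigma(z)=(1-\eta)\sigma(c'-c)$, we have $\sigma(c'-c)\geq\delta/(5d)$ as well. Hence
\[c'-c=z+\eta\,\sigma(c'-c)\one\geq(4\xi-6\rho)\one\geq3\xi\one.\qedhere\]
\end{proof}

Applying the claim in both directions with $u=v$ shows that the bricks are pairwise disjoint. Now multiply all of the bricks by $K$. In each resulting set $kT+Kb$, place a set $F+Kb$ with $F\in\mathcal A_T$, where $F$ is chosen arbitrarily and separately for each brick. Let $F^*$ be the union of these sets.

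\begin{claim}\label{freeClaim}
$F^*$ is $P$-free.
\end{claim}

\begin{proof}
Suppose that $F^*$ contains a copy of $P$. Partition $P$ into non-empty parts $P_1,\dots,P_m$ according to the brick in which each element is placed. Let $T_j$ be the tile from which the $j$th of these bricks was made; the $T_j$ need not be distinct. Since $m\leq h$ and each $T_j$ is common, there are \emph{distinct} tiles $T'_1,\dots,T'_m$ such that $T_j'$ is similar to $T_j$. The profile of $F_0\cap kT_j'$ includes $P_j$, so we can choose a copy of $P_j$ in this set. The tiles are disjoint, and so these copies combine to give an injection from $P$ to $F_0$.

Suppose that $p<p'$, where $p\in P_i$, $p'\in P_j$ and $i\neq j$. By Claim~\ref{orderClaim}, the centre of $T_j$ exceeds that of $T_i$ by at least $3\xi$ in every coordinate. Similar tiles have centres within $\xi$ of each other, and every point of a tile is within $3\rho$ of its centre. So each point of $T'_j$ exceeds each point of $T_i'$ by at least $\xi-6\rho>0$ in every coordinate. Thus our injection is a copy of $P$ in $F_0$, a contradiction.
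\end{proof}

Every set $F^*$ lies in $(-\gamma K,K+\gamma K]^d$, and $\gamma K$ is an integer. By Claim~\ref{freeClaim} and (W1)--(W3),
\[\log W\left((1+2\gamma)tk\right)\geq\left((1-2\gamma)t\right)^{d-1}\sum_{T\text{ common}}\log W(\mathcal A_T).\]
Keep $k$ fixed and let $t$ tend to infinity through the multiples of $1/\gamma$. The numbers $(1+2\gamma)tk$ form an arithmetic progression, and so
\[\sum_{T\text{ common}}\log W(\mathcal A_T)\leq\left(\frac{1+2\gamma}{1-2\gamma}\right)^{d-1}Lk^{d-1}.\]
Substituting this into~\eqref{upper} proves the lemma, provided that $\gamma$ is small in terms of $\varepsilon$ and $k$ is large.\qed

\begin{rem}
The proof works equally well for a non-empty finite family of forbidden posets. One lets $h$ be the largest size of a member of the family, and lets the profile record the subsets of all of the members.
\end{rem}

\section{Applications to Random Orders and Patterns}\label{appSec}

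Throughout this section, $\beta:=d/(d-1)$.

\subsection{Random Orders}

The weight $W_3$ is a generating function for the probabilities $p_n$. To recover the individual terms, we use the fact that $p_n$ is submultiplicative.

\begin{proof}[Proof of Theorem~\ref{randomThm}]
Put $s_n:=p_n(n!)^{1/(d-1)}$ and $u:=k^{d-1}$. Then
\begin{equation}\label{series}W_3(k)=\sum_{n\geq0}\frac{k^{dn}p_n}{n!}=\sum_{n\geq0}s_n\left(\frac{u^n}{n!}\right)^\beta.\end{equation}
By Theorem~\ref{weightThm}, there is $x\geq0$ such that $\log W_3(k)=(\beta x+o(1))u$.

We first check that $x>0$. There are $\Omega(k^{d-1})$ boxes $z+(0,1]^d\subseteq(0,k]^d$ whose corners $z$ lie in $(2\Z)^d$ and have the same coordinate sum. A set with at most one point in each of these boxes, and no other points, is an antichain. It is therefore $P$-free. The class of such sets has weight $2^{\Omega(k^{d-1})}$, and so $x>0$.

We show that $s_n^{1/n}\to x^\beta$. Given $n$, choose $k$ with $u=(1+o(1))n/x$. Then $u^n/n!=(e/x+o(1))^n$ and $W_3(k)=e^{(\beta+o(1))n}$. Keeping a single term of~\eqref{series} gives
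\begin{equation}\label{limsup}\limsup_{n\to\infty}s_n^{1/n}\leq x^\beta.\end{equation}

For the lower bound, fix $\varepsilon\in(0,1/4)$ and let $J:=\{n:|n-xu|\leq\varepsilon xu\}$. By the Chernoff bound for the Poisson distribution, there is $c>0$ such that
\[\sum_{n\notin J}\frac{(x'u)^n}{n!}\leq e^{(x'-c)u}\]
for all $x'\in[x,(1+\varepsilon/2)x]$ and all large $u$. Fix $x'$ in this range with $x<x'<x+c$. By~\eqref{limsup}, we have $s_n\leq A(x')^{\beta n}$ for all $n$, where $A$ does not depend on $n$. Recall that $\sum a_n^\beta\leq(\sum a_n)^\beta$ for non-negative $a_n$. So the terms of~\eqref{series} with $n\notin J$ sum to at most $Ae^{\beta(x'-c)u}=o(W_3(k))$. In the same way, the terms with $s_n<((1-\varepsilon)x)^{\beta n}$ sum to at most $e^{\beta(1-\varepsilon)xu}=o(W_3(k))$. Hence, for every large $k$, there is $n'\in J$ with
\[s_{n'}\geq\left((1-\varepsilon)x\right)^{\beta n'}.\]

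Now let $n$ be large and choose $k$ with $xu=(1+2\varepsilon+o(1))n$. Then $m:=n'-n$ satisfies $0\leq m\leq4\varepsilon n$. If a set of $n'$ points is $P$-free, then so are its first $n$ points and its last $m$ points. Thus $p_{n'}\leq p_np_m$, which says that
\[s_{n'}\leq s_ns_m\binom{n'}{m}^{1/(d-1)}.\]
By~\eqref{limsup}, we have $s_m\leq e^{O(m)}$. It follows that
\[\liminf_{n\to\infty}s_n^{1/n}\geq x^\beta e^{-O(\varepsilon\log(1/\varepsilon))}.\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

The coordinates of $n$ independent uniform points of $[0,1]^d$ are almost surely distinct. Their relative orders define a uniformly random member of the $(n!)^{d-1}$ permutations of size $n$. So, if $q_n$ is the probability that these points avoid a pattern $\tau$, then
\begin{equation}\label{avProb}\frac{\Av_n(\tau)}{(n!)^{d-1-1/(d-1)}}=q_n\,(n!)^{1/(d-1)}.\end{equation}

\begin{proof}[Proof of Corollary~\ref{monotoneCor}]
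After reflecting some coordinates, we may assume that $\tau=\{j\one:j\in[r]\}$. A set with distinct coordinates avoids $\tau$ if and only if it has no chain with $r$ elements. Now apply Theorem~\ref{randomThm} and~\eqref{avProb}.
\end{proof}

\subsection{Almost All Patterns}

As in~\cite{Arratia,GT}, we assemble a large set avoiding $\tau$ from blocks which avoid $\tau$. To avoid losing a constant factor, we put the blocks on the cells of the cyclic Latin hypercube
\[\Lambda_s:=\left\{z\in\{0,\dots,s-1\}^d:z_1+\dots+z_d\equiv0\pmod s\right\},\]
which has exactly $s^{d-1}$ elements. The point is that a typical pattern cannot be spread over more than one of these blocks. Let $c:=1/(3d)$.

\begin{defn}
A pattern $\tau$ of size $r$ is \emph{rigid} if the following hold.
\begin{enumerate}[(R1)]
\item There are points $x^0,\dots,x^d\in\tau$ with $x^{j+1}-x^j\geq cr\one$ for $0\leq j<d$.
\item Whenever $I_1,\dots,I_d$ are intervals in $[r]$ of cardinality at least $cr$, not all equal to $[r]$, there is $x\in\tau$ such that $x_i\notin I_i$ for exactly one index $i$.
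\end{enumerate}
\end{defn}

\begin{lem}\label{rigidLem}
Let $\tau$ be rigid. For each $z\in\Lambda_s$, let $F_z\subseteq z+(0,1]^d$ avoid $\tau$. Then $\bigcup_zF_z$ avoids $\tau$.
\end{lem}

\begin{proof}
Suppose that $f_1,\dots,f_d$ witness that the union contains $\tau$, and put $\phi_i(a):=\lceil f_i(a)\rceil-1$. Each $\phi_i$ is non-decreasing, and $(\phi_1(x_1),\dots,\phi_d(x_d))\in\Lambda_s$ for every $x\in\tau$. The coordinate sum takes at most $d$ values on $\Lambda_s$. So two of the points in (R1) give the same sum and, by monotonicity, the same element $z$ of $\Lambda_s$. The intervals $I_i:=\phi_i^{-1}(z_i)$ therefore have cardinality at least $cr$.

Distinct elements of $\Lambda_s$ differ in at least two coordinates. Hence no $x\in\tau$ has $x_i\notin I_i$ for exactly one $i$. By (R2), every $I_i$ is equal to $[r]$. Thus $F_z$ contains $\tau$, a contradiction.
\end{proof}

\begin{lem}\label{typicalLem}
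A uniformly random pattern of size $r$ is rigid with probability $1-O(1/r)$.
\end{lem}

\begin{proof}
We may assume that $r$ is large. Let $A_1,\dots,A_d\subseteq[r]$, where $|A_1|=m$ and $|A_i|\geq cr$ for $i\geq2$. Reveal, one at a time, the points of $\tau$ whose first coordinate is in $A_1$. Given the past, the other coordinates of the next point are independent and uniform among the unused values. So each of the first $\min\{m,\lceil cr/2\rceil\}$ points lies in $A_1\times\dots\times A_d$ with conditional probability at least $(c/2)^{d-1}$. It follows that
\begin{equation}\label{hitBox}\mathbb P\left(\tau\cap(A_1\times\dots\times A_d)=\emptyset\right)\leq e^{-\Omega(m)}.\end{equation}
The same holds with the coordinates permuted.

Choose intervals $J_0,\dots,J_d\subseteq[r]$ of cardinality $\lceil cr\rceil$, in increasing order and separated by gaps of the same size. By~\eqref{hitBox}, with probability $1-e^{-\Omega(r)}$ each cube $J_j^d$ contains a point of $\tau$. This gives (R1).

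For (R2), fix $I_1,\dots,I_d$ and let $m\geq1$ be the maximum of $r-|I_i|$. There are at most $(m+1)^{2d}$ systems of intervals with a given value of $m$. Suppose, without loss of generality, that $r-|I_1|=m$. If (R2) fails for this system, then $\tau$ misses $([r]\setminus I_1)\times I_2\times\dots\times I_d$. By~\eqref{hitBox}, this has probability at most $e^{-\Omega(m)}$. If $m\leq\sqrt r$, then it has probability at most $(2dm/r)^m$. Indeed, each of the $m$ points revealed has another coordinate outside its interval with conditional probability at most $(d-1)m/(r-m)$. So (R2) fails with probability at most
\[\sum_{1\leq m\leq\sqrt r}(m+1)^{2d}\left(\frac{2dm}{r}\right)^m+\sum_{m>\sqrt r}(m+1)^{2d}e^{-\Omega(m)}=O(1/r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almostAllThm}]
By Lemma~\ref{typicalLem}, it suffices to consider a rigid pattern $\tau$. Place an extremal set in each block $nz+[n]^d$ with $z\in\Lambda_s$. Lemma~\ref{rigidLem}, after rescaling, gives $\ex(sn,\tau)\geq s^{d-1}\ex(n,\tau)$. Since $\ex(\cdot,\tau)$ is increasing, we get
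\[\liminf_{N\to\infty}\frac{\ex(N,\tau)}{N^{d-1}}\geq\frac{\ex(n,\tau)}{n^{d-1}}\]
for every $n$. So the F\"uredi--Hajnal limit exists. It is finite by the theorem of Klazar and Marcus~\cite{KM}.

Now let $b_n:=\left(q_n(n!)^{1/(d-1)}\right)^{1/n}$, with $q_n$ as in~\eqref{avProb}. Fix $n$, put $N:=s^{d-1}n$, and choose $N$ independent uniform points of $(0,s]^d$. By Lemma~\ref{rigidLem}, they avoid $\tau$ if each cell $z+(0,1]^d$ with $z\in\Lambda_s$ receives exactly $n$ points, and these $n$ points avoid $\tau$. Therefore
\[q_N\geq N!\,s^{-dN}\left(\frac{q_n}{n!}\right)^{s^{d-1}}.\]
Using $N!\geq(N/e)^N$ and $N^\beta s^{-d}=n^\beta$, we obtain
\[b_N\geq\theta_nb_n,\qquad\text{where }\theta_n:=\left(\frac{n}{e\,(n!)^{1/n}}\right)^\beta.\]

For an arbitrary large integer $N'$, let $N$ be the least number of the form $s^{d-1}n$ with $N\geq N'$. Then $q_{N'}\geq q_N$ and $N-N'=o(N/\log N)$, so that $N!/N'!=e^{o(N)}$. Hence $\liminf_{N'}b_{N'}\geq\theta_nb_n$ for every $n$. As $\theta_n\to1$, the sequence $b_n$ converges. Its limit is at least $\theta_1b_1>0$, and it is finite by the upper bound of~\cite{CK,GP} quoted in the introduction.
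\end{proof}

\section{Open Problems}\label{openSec}

The main question left open is the one from~\cite{GT,CK,GP} in its full generality.

\begin{prob}
Let $d\geq3$. Do the F\"uredi--Hajnal and Stanley--Wilf limits exist for every $d$-dimensional pattern?
\end{prob}

Our two constructions apply at opposite extremes. The first needs the sets in question to lie near a bounded number of sheets, while the second needs the pattern not to split across the cells of a Latin hypercube. Sets avoiding an induced copy of a poset may also contain long chains, and so our containers are not available for the next problem either.

\begin{prob}
Let $P$ be a poset of dimension at most $d$, where $d\geq3$. Does the largest cardinality of a subset of $[k]^d$ with no induced copy of $P$, divided by $k^{d-1}$, converge?
\end{prob}

Finally, the use of compactness and of Rademacher's Theorem means that our proof of Theorem~\ref{mainThm} gives no rate of convergence. It would be interesting to obtain one, and to decide whether the first limit in that theorem is always rational.

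\end{document}
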